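\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\boldsymbol{\mathcal{G}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\qP}{\mathbf{P}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{Line-of-sight Cox percolation in the plane:\\ sharpness and absence of percolation at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly for which parameters the line-of-sight network of Corlin Marchand, Coupier and Henry, built on the Poisson--Delaunay triangulation, percolates. The critical surface is continuous and strictly monotone, no percolation occurs on it, and connection probabilities decay exponentially below it. We also treat the original model of Le Gall, B\l aszczyszyn, Cali and En-Najjary, with Voronoi streets and a deterministic range, for every relay probability $p<1$. Of the two hypothetical regions of its phase diagram, one is empty and the other is exactly the critical curve. The FKG inequality is not available in these models. We replace it by a surgery on the street system and a concentration inequality for quenched log-probabilities.
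\end{abstract}

\noindent\textbf{AMS Subject Classification:} 60K35; 60G55; 60D05.

\section{Introduction}

\subsection{State of the art}

In a \textbf{device-to-device} network a message moves by short hops, so long-range communication is a percolation phenomenon. In a city, devices sit on streets and buildings block the hops that do not follow a street. Le Gall et al.\ \cite{LBCE} described this by a \textbf{Cox process} on the edges of a Poisson--Voronoi tessellation, and conjectured the phase diagram. Corlin Marchand, Coupier and Henry \cite{CCH} proved most of the analogous diagram for a variant with Delaunay streets and random ranges.

Adding a point to the Poisson process that generates the streets can destroy a connection. The usual tools therefore fail after averaging over the streets. Sharpness is known for Voronoi percolation \cite{BR,DRT}, which is positively associated, and for some lattice models with vertex weights \cite{HM}. It is also known for Cox percolation in bounded, finitely dependent environments \cite{HJM}, where the Delaunay network is left open. The general planar criterion for absence of critical percolation in \cite{Bal} assumes FKG, and the result announced in \cite{OAI} concerns a fixed quasi-transitive graph. The planar arguments without FKG of \cite{BG,MRV} use self-duality, which our models lack.

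\subsection{The two models: the connectivity graph $\G_{p,\lambda,r}$}

\textbf{Urban media.} Let $\X$ be a Poisson process of intensity $1$ in $\bR^2$, whose points we call \emph{nuclei}. In \emph{Model D} \cite{CCH}, the streets and crossroads are the edges and vertices of its Delaunay triangulation. In \emph{Model V} \cite{LBCE}, they are those of its Voronoi tessellation.

\medskip\noindent
\textbf{Devices.} Given $\X$, each crossroad carries a \emph{relay} with probability $p$, and the streets carry a Poisson process of \emph{users} with intensity $\lambda$ per unit length. These choices are independent.

\medskip\noindent
\textbf{Links.} Only devices on a common street, ends included, can be linked. In Model V they are linked if their distance is at most $r$. In Model D each user has a range $\frac r2\mathcal E$, and each relay has a range $\frac{\kappa r}2\mathcal E$ along each incident street. Here the $\mathcal E$'s are independent standard exponential variables, and two devices are linked if their distance is at most the sum of their ranges. The constant $\kappa>0$ is arbitrary; \cite{CCH} treats $\kappa=2$ and asserts the same results for $\kappa\ge2$.

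The resulting graph, also viewed as a union of segments, is $\G_{p,\lambda,r}$.

\subsection{Percolation in $\G_{p,\lambda,r}$}

The graph \emph{percolates} if it has an unbounded cluster. This event has probability $0$ or $1$ by ergodicity, and its probability is non-decreasing in each parameter. Set
\begin{gather*}
\lambda_c(p,r)=\inf\{\lambda\ge0:\G_{p,\lambda,r}\text{ percolates}\},\qquad
p_c(r)=\inf\{p:\G_{p,0,r}\text{ percolates}\}\wedge1,\\
r^*=\sup\{r\ge0:p_c(r)=1\}.
\end{gather*}
Let $p^*$ be the threshold of Bernoulli site percolation on the street system. We write $\Lambda_n=[-n,n]^2$, and $B(x,R)$ for a closed disc.

\subsection{The starting point of this work}\label{sec:start}

\textbf{Model V.} It is proved in \cite{LBCE} that $0<p^*<1$. Two hypothetical regions of the $(r,p)$ plane are not excluded there. In \emph{region I}, $p>p^*$ and yet $\lambda_c=\infty$. In \emph{region II}, $\lambda_c=0$ although $\G_{p,0,r}$ does not percolate. The continuity of $p_c$ and its limit at infinity are also left open.

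\medskip\noindent
\textbf{Model D.} Here $p^*=1/2$, with no site percolation at $1/2$ (see \cite{BR}). For $\kappa=2$, \cite[Theorem 1]{CCH} gives
\begin{equation}\label{eq:known}
\lambda_c(p,r)<\infty\iff p>p^*\quad(r>0),\qquad\qquad \lim_{r\to\infty}p_c(r)=p^*.
\end{equation}
This extends to every $\kappa$, because the model $(\kappa,r)$ contains the model $(2,r\min(1,\kappa/2))$. The same theorem shows that $0<r^*<\infty$, and that region II is contained in the graph of $p_c$. It does not decide which points of that graph belong to region II, nor whether $p_c$ is continuous. Two unsuccessful approaches to sharpness are described in \cite[Section 1.6]{CCH}.

\subsection{Our results: the complete phase diagram}

\begin{thm}\label{thm:D}
In Model D, for any $\kappa>0$, the following holds for $p\in(0,1]$, $\lambda\in[0,\infty)$ and $r\in(0,\infty)$.
\begin{enumerate}
\item We have $0<r^*<\infty$. The function $p_c$ is continuous, larger than $p^*$, and tends to $p^*$ at infinity. It is strictly decreasing on $[r^*,\infty)$.
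\item The function $\lambda_c$ is continuous with values in $[0,\infty]$, and
\[
\{\lambda_c=\infty\}=\{p\le p^*\},\qquad \{\lambda_c=0\}=\{r\ge r^*,\ p\ge p_c(r)\}.
\]
Outside these two sets it is strictly decreasing in $p$ and in $r$.
\item $\G_{p,\lambda,r}$ percolates if and only if either $\lambda>\lambda_c(p,r)$, or $\lambda=0$ and $p>p_c(r)$.
\item If $\lambda<\lambda_c(p,r)$, there are $c,C>0$ such that $\G_{p,\lambda,r}$ joins $\Lambda_1$ to $\partial\Lambda_n$ with probability at most $Ce^{-cn}$, for all $n$.
\end{enumerate}
\end{thm}

By Items 2 and 3, region II is exactly the curve $\{(r,p_c(r)):r\ge r^*\}$. On this curve the relays alone do not percolate, but any positive density of users creates an unbounded cluster. The changes of model made in \cite{CCH} turn out to be unnecessary when $p<1$.

\begin{thm}\label{thm:V}
In Model V, restricted to $p\in(0,1)$, all assertions of Theorem~\ref{thm:D} hold, except possibly the strict monotonicity of $p_c$. In particular, region I is empty, and the part of region II with $p<1$ is the curve $p=p_c(r)$.
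\end{thm}

\subsection{How can one do without FKG?}

For sharpness we use the OSSS inequality \cite{OSSS} as in \cite{DRT}, with an iteration in the manner of \cite{Men}. We must then bound the influence of the street system by pivotal probabilities, as is done for other environments in \cite{AABT,HJM} following \cite{AG}. The obstacles are large holes and dense clumps of nuclei. We surround them by a \emph{ring road}, made by inserting nuclei near a circle of radius of order $R$. This costs a factor $\exp(CR^{7/4})$, but is needed at scale $R$ only with probability $\exp(-cR^{7/4}\log R)$. A comparison of gain and cost across scales also appears in \cite{DGRS}.

For the critical point we use the planar construction of \cite{DST}, which needs a square-root trick. Given $\X$, the Harris inequality makes $L(A)=-\log\bP(A^c\mid\X)$ subadditive over connection events $A$. We prove that $\mathrm{Var}\,L\le C(1+\bE L)$, which transfers the trick to the averaged measure. Bounding such a variance by squared quenched influences is an idea of \cite{AGMT}. We combine it with the entropy proof of the level-one inequality \cite{IMR}.

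Section~\ref{sec:main} reduces the theorems to two propositions, proved in Sections~\ref{sec:sharp} and~\ref{sec:open}. Both rely on the surgery of Section~\ref{sec:ring}. Section~\ref{sec:uniq} proves uniqueness of the infinite cluster, and Section~\ref{sec:disc} lists what remains open.

\section{Proof of Theorems~\ref{thm:D} and~\ref{thm:V}}\label{sec:main}

\subsection{A site-bond model}

A crossroad is \emph{open} if it carries a relay. A street is \emph{open} if relays at its ends would be joined by a chain of links along it. Crossroads and streets are called \emph{elements}. Given $\X$ their states are independent, and a street $e$ is open with a probability $q_{\lambda,r}(|e|)$ that depends only on its length. A street is \emph{usable} if it is open and so are both its ends. Then $\G_{p,\lambda,r}$ percolates if and only if the usable streets form an infinite cluster.

We study the model $(p,q)$ for a general function $q$, under one of the following hypotheses with some $c_0>0$.
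\begin{itemize}
\item[(D)] The streets are Delaunay edges, $p\ge c_0$, and $c_0e^{-\ell/c_0}\le q(\ell)\le1-c_0\min(1,\ell)^2$.
\item[(V)] The streets are Voronoi edges, $c_0\le p\le1-c_0$, $q$ is non-increasing, and $q(c_0)\ge c_0$.
\end{itemize}
Unless stated otherwise, constants $c,C>0$ depend only on $c_0$. We write $\qP=\bP(\cdot\mid\X)$ and $w(\ell)=\min(1,\ell)^3e^{-\ell/c_0}$. We discard the null events on which the tessellation is not in general position with respect to the fixed squares and segments in use.

In both cases we draw the clusters on the Voronoi tessellation. The \emph{piece} of a Voronoi street is the street itself. The piece of a Delaunay street $uu'$ is the interior of the union of the cells of $u$ and $u'$. Two pieces meet if and only if the streets share a crossroad. Let $\cO$ be the union of the pieces of the usable streets. The symbol $\leftrightarrow$ refers to paths in $\cO$.

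\subsection{Stabilization}

For $z\in\bZ^2$ let $Q_z=z+[-\frac12,\frac12)^2$. Let $\omega_z$ consist of $\X\cap Q_z$ and a sequence of independent uniform variables. We locate a street at its midpoint. The $i$-th element located in $Q_z$, in lexicographic order, uses the $i$-th uniform variable to decide its state. The model is thus a function of the i.i.d.\ family $(\omega_z)$.

A set is \emph{$h$-filled} if each of its points is within distance $h$ of a nucleus. Well inside such a set, cells have diameter at most $2h$ and are determined by nearby nuclei. In particular, for $h\ge10$, an $h$-filled annulus of width $30h$ screens each of its sides from the other. Let $h_y$ be the least integer $h\ge10$ such that $B(y,10h)$ is $h$-filled. Then $\bP(h_y>h)\le Ce^{-ch^2}$. Both $h_y$ and $\cO\cap\overline{Q_y}$ can be read from the $\omega_z$ with $|z-y|\le12h_y$.

We say that $(p_j,q_j)\to(p,q)$ if $p_j\to p$ and $q_j(\ell)\to q(\ell)$ for all but finitely many $\ell$. In the above construction the states in any bounded region then converge almost surely. So the probabilities of events determined by $\X$ and by $\cO$ in a bounded region converge.

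We use the theorem of \cite{LSS}: a field on $\bZ^2$ with a given range of dependence, and marginals close enough to $1$, dominates a Bernoulli field with parameter as close to $1$ as desired. Let
\[
\mathcal B_n=\{\Lambda_{5n}\text{ is $(n/100)$-filled and }\Lambda_{2n}\not\leftrightarrow\partial\Lambda_{3n}\}.
\]
For $n\ge1000$, the translates of $\mathcal B_n$ by $n\bZ^2$ form a field whose range does not depend on $n$. On $\mathcal B_n$, no path of $\G_{p,\lambda,r}$ joins $\Lambda_n$ to $\partial\Lambda_{4n}$. A long path therefore produces a proportionally long chain of failing translates. By \cite{LSS} and a Peierls argument, there is a universal $\ee_0>0$ such that the condition
\begin{equation}\label{eq:sub}
\bP(\mathcal B_n)>1-\ee_0\quad\text{for some }n\ge1000
\end{equation}
implies exponential decay, both in $\cO$ and as in Item 4. We call $(p,q)$ \emph{subcritical} if \eqref{eq:sub} holds. This condition is open, and is preserved when $p$ and $q$ decrease.

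\subsection{Proof of the theorems}

\begin{prop}\label{prop:sharp}
Let $p_0\le p_1$ and $q_0\le q_1$, where the two pairs both satisfy (D) or both satisfy (V). Assume one of the following:
\begin{itemize}
\item[(a)] $p_0<p_1$;
\item[(b)] (D) holds and $q_1-q_0\ge c_0w$;
\item[(c)] (V) holds, $q_0>0$ everywhere, and $q_1-q_0$ is bounded away from $0$ on each compact subset of some half-line $(\ell_0,\infty)$.
\end{itemize}
If $(p_1,q_1)$ does not percolate, then $(p_0,q_0)$ is subcritical.
\end{prop}

\begin{prop}\label{prop:open}
If $(p,q)$ satisfies (D) or (V) and percolates, and if $(p_j,q_j)\to(p,q)$, then $(p_j,q_j)$ percolates for all large $j$.
\end{prop}

\noindent\textbf{The hypotheses in Model D.} One relay covers the street with probability $e^{-2\ell/(\kappa r)}$. The midpoint is out of reach of all devices with probability at least $e^{-\lambda r}(1-e^{-\ell/(\kappa r)})^2$. This gives (D).

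Let $\lambda$ increase from $\lambda_0$ to $\lambda_1$. The street becomes open if both relay ranges are below $\ell/2$, there is no old user, and a new user has range at least $\ell$. Let $r$ increase from $r_0$ to $r_1$. The street becomes open if there is no user and the two relay variables have a sum in $[2\ell/(\kappa r_1),2\ell/(\kappa r_0))$. Both events have probability at least $c_0w(\ell)$ if $c_0$ is small enough, so (b) holds for both changes.

\medskip\noindent
\textbf{The hypotheses in Model V.} The function $q_{\lambda,r}$ is non-increasing and equals $1$ on $[0,r]$, which gives (V) for $0<p<1$. It is positive when $\lambda>0$. For $\ell>r$, respectively $\ell>r_1$,
\begin{align*}
q_{\lambda_1,r}(\ell)-q_{\lambda_0,r}(\ell)&\ge e^{-\lambda_0\ell}\,q_{\lambda_1-\lambda_0,r}(\ell),\\
q_{\lambda,r_1}(\ell)-q_{\lambda,r_0}(\ell)&\ge(e^{-\lambda r_0}-e^{-\lambda r_1})\,q_{\lambda,r_1}(\ell).
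\end{align*}
The second bound asks that the first gap lie in $(r_0,r_1)$. So (c) holds when the intensities are positive. By monotonicity, the conclusion of Proposition~\ref{prop:sharp} extends to $\lambda_0=0$ in the first change.

\medskip
In both models $q_{\lambda,r}$ depends continuously on $(\lambda,r)$ in the above sense. In the parameter ranges of the theorems, we obtain two facts.
\begin{itemize}
\item[(F1)] The percolating triples $(p,\lambda,r)$ and the subcritical triples form disjoint open sets.
\item[(F2)] If a triple does not percolate, strictly lowering one coordinate makes it subcritical. The only case not covered is that of lowering $r$ in Model V with $\lambda=0$.
\end{itemize}

\begin{proof}[Proof of Theorems~\ref{thm:D} and~\ref{thm:V}]
We first prove \eqref{eq:known} for Model V. By Proposition~\ref{prop:open} with $q\equiv1$, site percolation does not occur at $p^*$, so $\lambda_c=\infty$ for $p\le p^*$. For $p^*<p<1$ the pair $(p,1)$ percolates, and $q_{\lambda,r}\to1$ as $\lambda\to\infty$ or $r\to\infty$. Proposition~\ref{prop:open} now gives \eqref{eq:known}. In both models \eqref{eq:known} implies $r^*<\infty$. Also $r^*>0$, because $q_{0,r}\to0$ as $r\to0$ and the pair $(1,0)$ is subcritical.

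By (F2), a triple is subcritical if $\lambda<\lambda_c(p,r)$, or if $\lambda=0$ and $p<p_c(r)$. This proves Item 4. It percolates if $\lambda>\lambda_c(p,r)$, or if $\lambda=0$ and $p>p_c(r)$. With (F1), it follows that $\lambda_c$ and $p_c$ are both upper and lower semicontinuous. By (F1) there is no percolation at $\lambda=\lambda_c>0$, nor at $(p_c(r),0,r)$. This proves Item 3.

Applying (F2) and then (F1) at these critical triples gives the asserted strict monotonicities. Since $(p^*,1,r)$ does not percolate, $(p^*,0,r)$ is subcritical, whence $p_c(r)>p^*$.

Finally, $\lambda_c(p,r)>0$ if and only if $(p,0,r)$ is subcritical. For $p<1$ this is equivalent to $p<p_c(r)$. Let $p=1$ in Model D. If $r\ge r^*$, then $(1,0,r)$ is a limit of percolating triples, so it is not subcritical. If $r<r'<r^*$, then $(1,0,r')$ does not percolate by (F1), so $(1,0,r)$ is subcritical by (F2). This identifies $\{\lambda_c=0\}$.
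\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

\subsection{Pivotal discs}

We consider events $A=\{K_1\text{ is joined to }K_2\text{ in }\cO\cap\Omega\}$ of two types. In both, $K_1=\Lambda_k$ and $1\le k\le n/3$ are integers. Each event comes with a function $\sigma$ on $\bZ^2$.
\begin{itemize}
\item For $A_{k,n}$: $\Omega=\bR^2$, $K_2=\partial\Lambda_n$, and $\sigma(z)=(k+|z|)/100$.
\item For $E_{k,n}(a,b)$, with $-n\le a<b\le n$: $\Omega=\Lambda_n$, $K_2=\{n\}\times[a,b]$, and $\sigma(z)=\dist(z,\Sigma)/100$. Here $\Sigma$ consists of $0$, $(n,a)$ and the corners of $\Lambda_n$.
\end{itemize}
Put $f=\qP(A^c)$. For an element $\xi$, let $\Piv_\xi$ be the $\qP$-probability that the state of $\xi$ decides whether $A$ occurs. We use one of two families of \emph{scores} $I_\xi$:
\begin{itemize}
\item \emph{crossroad scores}: $I_v=\Piv_v$ for crossroads, and $0$ for streets;
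\item \emph{street scores}, only under (D): $I_e=w(|e|)\Piv_e$ for streets, and $0$ for crossroads.
\end{itemize}
For a disc $D$, define $A^D$ and $A_D$ by replacing $\cO$ with $\cO\cup D$ and with $\cO\setminus D$. Both depend only on $\cO\setminus D$, and $A_D\subset A\subset A^D$. Set
\[
\pi(D)=\qP(A^D\setminus A_D),\qquad \rho(D)=\qP(A^D\mid A_D^c).
\]

Let $\tilde\X$ be obtained from $\X$ by resampling the nuclei in $Q_z$. A street of $\X$ or of $\tilde\X$ is \emph{changed} unless it belongs to both, with the same ends and the same piece. Set
\[
N_z=1+\#\{\text{crossroads in }Q_z\}+\sum_{e\text{ changed}}\log\frac1{1-p^2q(|e|)}.
\]
Changed streets involve only nuclei within distance $C(h_z+\tilde h_z)$ of $z$. By planarity, their number is at most a constant times the number of those nuclei. Each term of the sum is at most $C$ under (V). Under (D) it is at most $C(1+\log^+(1/|e|))$, and $|e|$ is a distance between two nuclei. Hence $N_z$ has moments of all orders, bounded in terms of $c_0$.

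The next two propositions are proved in Section~\ref{sec:ring}.

\begin{prop}\label{prop:disc}
Assume (D) or (V), and let $A$ be as above. For each $z\in\bZ^2$ there are an event $\mathcal F_z$ with $\bP(\mathcal F_z)\le Ce^{-c\sigma(z)}$ and, outside this event, a disc $D_z$. Both are determined by $\X\setminus Q_z$. Changing $\omega_z$, or the state of a crossroad in $Q_z$, does not affect $\cO\setminus D_z$. Put $\pi_z=\pi(D_z)$ and $\rho_z=\rho(D_z)$, with the value $0$ on $\mathcal F_z$. Then, for either family of scores,
\begin{equation}\label{eq:key}
\sum_z\bE[N_z^2\pi_z]\le C\,\bE\sum_\xi I_\xi,\qquad
\sum_z\bE[N_z^2\rho_z^2]\le C\,\bE\sum_\xi\Big(\frac{I_\xi}f\Big)^2 .
\end{equation}
\end{prop}

\begin{prop}\label{prop:long}
Assume (V) and $q>0$, and let $A=A_{k,n}$. For every large enough $R$ there is $C'$, depending only on $R$, $c_0$ and a lower bound for $q(5R)$, such that
\[
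\bE\sum_{v\text{ crossroad}}\Piv_v\le C'\,\bE\sum_{e:\ R/2\le|e|\le5R}\Piv_e+C'e^{-ck}.
\]
\end{prop}

\subsection{A differential inequality}

Interpolate linearly between $(p_0,q_0)$ and $(p_1,q_1)$, with parameter $s\in[0,1]$. Hypothesis (D) or (V) holds along the way. In the rest of this section, constants may depend on the two pairs. Let $u(s)=\bP_s(A_{k,n})$ and $\theta_j(s)=\bP_s(\Lambda_1\leftrightarrow\partial\Lambda_j)$, with the convention $\theta_0=\theta_1=1$.

Let $\mathrm{Inf}_z$ be the probability that resampling $\omega_z$ changes $\ind_{A_{k,n}}$. It is at most $\bE\pi_z+\bP(\mathcal F_z)$. Given $\X$, the event depends on an integrable number of elements, so Russo's formula gives
\[
u'=(p_1-p_0)\,\bE\sum_v\Piv_v+\bE\sum_e(q_1-q_0)(|e|)\,\Piv_e .
\]
Apply \eqref{eq:key} with street scores in case (b), and with crossroad scores otherwise. In case (c), also apply Proposition~\ref{prop:long} with $R>2\ell_0$. In all cases we get
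\[
\sum_z\mathrm{Inf}_z\le C(u'+e^{-ck}).
\]

Suppose an algorithm determines an event of probability $u$ after almost surely finitely many queries, and queries $\omega_z$ with probability $\delta_z$. The OSSS inequality \cite{OSSS,DRT} states that $u(1-u)\le\sum_z\delta_z\mathrm{Inf}_z$.

For an integer $m\in[n/2,n]$, we explore the components of $\cO\cap\Lambda_n$ that meet $\partial\Lambda_m$. We inspect a square $Q_y$, $y\in\Lambda_n$, when its closure meets $\partial\Lambda_m$ or the part of these components already found. To inspect it, we query discs of growing radius up to $12h_y$. This determines $A_{k,n}$. The square $Q_y$ is inspected with probability at most $\theta_{|m-\|y\|_\infty|}$. By the Cauchy--Schwarz inequality,
\[
\delta_z\le C\sum_{y\in\Lambda_n\cap\bZ^2}e^{-c|y-z|}\,\theta_{|m-\|y\|_\infty|}^{1/2}.
\]
Averaging over $m$, we obtain
\begin{equation}\label{eq:diff}
u(1-u)\le C\Big(\frac1n\sum_{j=0}^n\theta_j^{1/2}\Big)\big(u'+e^{-ck}\big).
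\end{equation}

\subsection{Iteration}

Suppose that $\theta_N(s)\le\ee$, where $\ee$ is small and $s\ge\ee^{1/4}$. Take $n=\lceil N\ee^{-1/2}\rceil$ and $k=\lceil\ee^{-1/4}\rceil$. On $[0,s]$, the average in \eqref{eq:diff} is at most $C\ee^{1/2}$. Covering $\partial\Lambda_k$ by translates of $\Lambda_1$ gives $u\le Ck\theta_{n-k}\le1/2$ there. Hence $u'\ge c\ee^{-1/2}u-e^{-ck}$ on $[0,s]$, and integration yields
\[
\theta_n(s-\ee^{1/4})\le u(s-\ee^{1/4})\le C\exp(-c\ee^{-1/4})\le\ee^2 .
\]
Moreover $n\ee^2\le N\ee/2$.

If $(p_1,q_1)$ does not percolate, we can start from $s=1$ with $\ee$ as small as we like. We then iterate with $\ee^2,\ee^4,\dots$ The total decrease of $s$ is less than $1$, and the product $N\ee$ is at least halved at each step. Thus $\liminf_n n\theta_n(0)=0$. Since $\bP(\Lambda_{2n}\leftrightarrow\partial\Lambda_{3n})\le Cn\theta_n$, condition \eqref{eq:sub} holds at $s=0$. \qed

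\section{Proof of Proposition~\ref{prop:open}}\label{sec:open}

\subsection{A square-root trick}

For a connection event $A$, set $L=-\log\qP(A^c)$ and $\cL(A)=\bE L$. The Harris inequality for $\qP$ and Jensen's inequality give
\begin{equation}\label{eq:subadd}
\cL(A\cup A')\le\cL(A)+\cL(A'),\qquad \cL(A)\ge-\log\bP(A^c).
\end{equation}
The event $A$ fails if no piece of a usable street meets $K_2$. By the Harris inequality, $L$ is therefore at most the sum of $-\log(1-p^2q(|e|))$ over the streets whose pieces meet $K_2$. As for $N_z$, this sum has all moments. In particular $L\in L^2$, and $\cL(A)\le C_0$ for some constant $C_0$ whenever $K_2$ is a unit segment.

\begin{lem}\label{lem:sqrt}
If $A=E_{k,n}(a,b)$ and $\cL(A)\ge1$, then $\bP(A^c)\le C/\cL(A)$.
\end{lem}

\begin{proof}
Let $\tilde f$ and $\tilde L$ correspond to the resampling $\tilde\X$ of $Q_z$. Given $\X$, the event $A$ fails if no changed street is usable and the unchanged streets make no connection. These two events are decreasing, and the second has probability at least $\tilde f$. Hence $f\ge e^{-N_z}\tilde f$, and by symmetry $|L-\tilde L|\le N_z$.

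Outside $\mathcal F_z$, both $f$ and $\tilde f$ lie in $[(1-\rho_z)g,g]$, where $g=\qP(A_{D_z}^c)$. Thus $|L-\tilde L|\le-\log(1-\rho_z)$. We use this bound if $\rho_z\le1/2$ and the previous one otherwise, which gives $|L-\tilde L|\le2N_z\rho_z$. Since $\Sigma$ has at most six points, $\sum_z\bE[N_z^2\ind_{\mathcal F_z}]\le C$. The Efron--Stein inequality and \eqref{eq:key} yield
\begin{equation}\label{eq:var}
\mathrm{Var}\,L\le C+C\,\bE\sum_\xi(I_\xi/f)^2 .
\end{equation}

Let $p_\xi=\qP(\xi\text{ open})$. Take street scores under (D) and crossroad scores under (V), so that $I_\xi\le Cp_\xi(1-p_\xi)\Piv_\xi$. As $A$ is increasing,
\[
p_\xi-\qP(\xi\text{ open}\mid A^c)=p_\xi(1-p_\xi)\Piv_\xi/f .
\]
The relative entropy of $\qP(\cdot\mid A^c)$ with respect to $\qP$ equals $L$. Since $\qP$ is a product measure, this is at least the sum of the relative entropies of the marginals. Pinsker's inequality then gives $\sum_\xi(I_\xi/f)^2\le CL$.

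By \eqref{eq:var}, $\mathrm{Var}\,L\le C\cL(A)$. Chebyshev's inequality concludes:
\[
\bP(A^c)=\bE e^{-L}\le e^{-\cL(A)/2}+\bP\big(L<\cL(A)/2\big)\le C/\cL(A).\qedhere
\]
\end{proof}

\subsection{A finite-size criterion for percolation}

The geometry below is that of \cite{DST}. Assume that $(p,q)$ percolates and fix a large $T$. Choose $k$ with $\bP(\Lambda_k\not\leftrightarrow\infty)\le e^{-8(2T+C_0)}$, and write $\cL_n(a,b)=\cL(E_{k,n}(a,b))$.

The event $A_{k,n}$ is the union of eight symmetric copies of $E_{k,n}(0,n)$. By \eqref{eq:subadd}, $\cL_n(0,n)\ge2T+C_0$. Let $\alpha_n$ be the least integer $a\ge1$ with $\cL_n(0,a)\ge T$. Then $\cL_n(0,\alpha_n)\le T+C_0$, so $\alpha_n<n$ and $\cL_n(\alpha_n,n)\ge T$.

Since $1\le\alpha_n<n$, there are infinitely many $n$ with $\alpha_{3n}\le4\alpha_n$. For such $n$, subadditivity provides $y\in\{\alpha_n,3\alpha_n\}$ with
\[
\cL_{3n}\big(y-\alpha_n,\min(y+\alpha_n,3n)\big)\ge T/2 .
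\]
Put $z=(2n,y)$. By Lemma~\ref{lem:sqrt} and symmetry, the following three connections all occur with probability at least $1-C/T$:
\begin{itemize}
\item from $\Lambda_k$ to $\{3n\}\times[y-\alpha_n,y+\alpha_n]$, inside $\Lambda_{3n}$;
\item from $z+\Lambda_k$ to $\{3n\}\times[y+\alpha_n,y+n]$, inside $z+\Lambda_n$;
\item from $z+\Lambda_k$ to $\{3n\}\times[y-n,y-\alpha_n]$, inside $z+\Lambda_n$.
\end{itemize}

Let $\mathcal U_x$ be the event that exactly one component of $\cO\cap(x+\Lambda_n)$ meets both $x+\Lambda_k$ and $x+\partial\Lambda_n$. The unbounded component of $\cO$ is unique (Proposition~\ref{prop:uniq} below), so $\liminf_n\bP(\mathcal U_0)\ge\bP(\Lambda_k\leftrightarrow\infty)$.

On $\mathcal U_z$, the last two connections combine into one path in $z+\Lambda_n$. In the half-plane $\{x_1\le3n\}$, this path separates $\Lambda_k$ from the endpoint of the first connection, or contains that endpoint. The two paths therefore meet.

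Consider the event that $\mathcal U_0$ and $\mathcal U_z$ occur, that their two distinguished components are joined in $\cO\cap\Lambda_{4n}$, and that $\Lambda_{5n}$ is $(n/100)$-filled. For suitable $T$ and then $n$, its probability is as close to $1$ as we wish. The same is true under $(p_j,q_j)$ for large $j$.

Let $z^\perp$ be the rotation of $z$ by $\pi/2$. The translates of this event and of its rotation define a bond field on the square lattice $\bZ z+\bZ z^\perp$, whose range does not depend on $n$. By \cite{LSS} this field percolates, and an infinite path in it gives an unbounded component of $\cO$. \qed

\section{Proof of Propositions~\ref{prop:disc} and~\ref{prop:long}}\label{sec:ring}

\subsection{Good scales}

Throughout, $R$ is large and $h=R/100$. The pair $(x,R)$ is \emph{screened} if the annulus $\{R/10\le|y-x|\le2R/5\}$ is $h$-filled. It is \emph{good} if the following hold, where $\mathcal A=\{R/2<|y-x|\le5R\}$.
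\begin{itemize}
\item[(G1)] The annulus $\{3R/5\le|y-x|\le4R\}$ is $h$-filled.
\item[(G2)] There are at most $100R^2$ nuclei in $\mathcal A$.
\item[(G3)] Any union of at most $R^{8/5}$ squares $Q_z$ contains at most $R^{7/4}$ nuclei of $\mathcal A$.
\end{itemize}
Goodness depends only on $\X\cap\mathcal A$. Screening, (G1) and (G2) fail with probability at most $e^{-cR^2}$. In (G3) there are at most $(CR^2)^{R^{8/5}}$ unions to consider. By the Poisson tail bound, each fails with probability at most $(eR^{-3/20})^{R^{7/4}}$. Hence
\begin{equation}\label{eq:bad}
\bP\big((x,R)\text{ is not both screened and good}\big)\le\exp(-cR^{7/4}\log R).
\end{equation}

\subsection{Building a ring road}

Let $\mathcal T=[2R,3R]\cap R^{-2}\bZ$. For $t\in\mathcal T$, let $C_t=\partial B(x,t)$, and let $H_t$ be the set of points within distance $R^{-20}$ of $C_t$. Nuclei of $\X$ outside $B(x,t)$ are called \emph{outer}. Given a finite set $Y\subset H_t$, put $\X'=\X\cup Y$. Let $Z$ be the set of points that are at least as close to $Y$ as to the outer nuclei.

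\begin{lem}\label{lem:ring}
Let $(x,R)$ be good. There is $t\in\mathcal T$ with $\X\cap H_t=\emptyset$ such that an independent Poisson process $Y$ of intensity $1$ on $H_t$ has the following properties with probability at least $e^{-R^{7/4}}$.
\begin{itemize}
\item[(i)] $B(x,t)\subset\mathrm{int}\,Z$ and $Z\subset B(x,t+2h)$. Each half-line from $x$ meets $\partial Z$ exactly once. The curve $\partial Z$ is a cycle of Voronoi edges of $\X'$, the \emph{ring edges}, each separating a point of $Y$ from an outer nucleus. Outside $Z$, the tessellations of $\X$ and $\X'$ agree.
\item[(ii)] Ring edges have length at most $C/\log R$. Two points of $Y$ whose cells meet on $\partial Z$ are at distance at most $1$.
\item[(iii)] There are at most $CR^{7/4}$ ring edges. The two nuclei separated by a ring edge are at a distance in $[R^{-3},R]$. This distance is less than $1$ for at most $4R^{1.7}$ ring edges.
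\end{itemize}
\end{lem}

\begin{proof}
Take $x=0$.

\emph{Choice of $t$.} For $\delta\ge R^{-2}$, a given nucleus is within distance $\delta$ of $C_t$ for a proportion at most $C\delta/R$ of the $t\in\mathcal T$. By (G2) and Markov's inequality, we can choose $t$ such that:
\begin{itemize}
\item no nucleus is within distance $R^{-2}$ of $C_t$;
\item the set $W$ of nuclei within distance $R^{-1/3}$ of $C_t$ has at most $R^{2/3}\log R$ points;
\item at most $R\log R$ nuclei are within distance $2$ of $C_t$.
\end{itemize}

\emph{Choice of $Y$.} For $u\in C_t$ put
\[
\Delta(u)=\frac1{\log R}\min\Big(R^{-2/3},\frac{\dist(u,W)}R\Big).
\]
This function is $(1/R)$-Lipschitz, is at least $R^{-4}$, and satisfies $\dist(u,\X)\ge R^{1/3}\Delta(u)$. For $v\in W$ we have $\int_{C_t}du/|u-v|\le C\log R$. Therefore $\int_{C_t}du/\Delta(u)\le CR^{5/3}\log^3R$.

We can thus cut $C_t$ into at most $R^{1.7}$ arcs, each of length between $R^{-5}$ and the minimum of $\Delta$ on it. We ask that $Y$ have exactly one point in each corresponding sector of $H_t$. This has probability at least $e^{-1}R^{-25R^{1.7}}\ge e^{-R^{7/4}}$.

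\emph{Proof of (i).} Each $u\in C_t$ is within $2\Delta(u)$ of $Y$, so it is strictly closer to $Y$ than to $\X$. By convexity, the cell in $\X'$ of a nucleus of $\X$ stays on its own side of $C_t$.

For $y\in Y$, the points at least as close to $y$ as to every outer nucleus form a convex polygon. It contains $0$ in its interior, because all outer nuclei have norm larger than $|y|$. The set $Z$ is the union of these polygons, which gives the assertion on half-lines. By (G1), $Z$ contains no point of norm $t+2h$. The rest of (i) follows.

\emph{Proof of (ii).} Write $a^*=ta/|a|$. Let $a\in\partial Z$ lie in the cell of $y\in Y$, and put $\Delta=\Delta(y^*)$. For $u\in C_t$,
\[
|a-u|^2=(|a|-t)^2+\frac{|a|}t\,|a^*-u|^2 .
\]
Compare $y$ with the point of $Y$ in the sector of $a^*$. Moving both points to $C_t$ changes squared distances by $O(R^{-19})$, so $|a^*-y^*|\le2\Delta(a^*)$. By the Lipschitz bound this is at most $4\Delta$. This proves the second assertion.

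Let $\nu=y/|y|$, and let $\tau$ be a unit vector orthogonal to $\nu$. We have just seen that $|(a-y)\cdot\tau|\le8\Delta$, and (G1) gives $|a-y|\le R$. Suppose that $a$ lies on the ring edge separating $y$ from the outer nucleus $v$. Put
\[
d=|v-y|,\qquad \beta=|(v-y)\cdot\nu|,\qquad \delta=|v|-t.
\]
Note that $d\ge R^{1/3}\Delta/2$. In the identity $(a-y)\cdot(v-y)=d^2/2$, the $\tau$-components contribute at most $8\Delta d\le d^2/4$. Hence $\beta\ge d^2/(4R)$. Next,
\[
\tfrac32R\delta\le|v|^2-|y|^2\le2|y|\beta+d^2\le11R\beta,
\]
so $\beta\ge\delta/8$. The edge is orthogonal to $v-y$, and its projection on $\tau$ has length at most $16\Delta$. Its length is therefore at most
\begin{equation}\label{eq:length}
16\,\Delta\,\frac d\beta\le C\Delta\min\Big(\frac Rd,\sqrt{\frac R\delta}\Big).
\end{equation}
If $v\in W$, then $\Delta\le2d/(R\log R)$. Otherwise $\delta\ge R^{-1/3}$, while $\Delta\le R^{-2/3}/\log R$. In both cases the length is at most $C/\log R$.

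\emph{Proof of (iii).} By planarity, the number of ring edges is at most three times the number of nuclei that they separate. The bounds on distances follow from the choice of $t$ and from (G1). A distance below $1$ involves an outer nucleus within distance $2$ of $C_t$, which gives the bound $3(R^{1.7}+R\log R)$.

It remains to count the outer nuclei $v$ adjacent to $Y$. Each lies on the boundary of an empty disc that touches $Y$. If this disc has radius at most $\sqrt R$, then $v$ is within $3\sqrt R$ of $C_t$. That region is covered by $CR^{3/2}$ squares $Q_z$.

Otherwise $v$ lies on the boundary of an empty disc of radius $\sqrt R$. Seen from $v$, its centre is within an angle $\pi/4$ of one of the four axis directions, say $(1,0)$. The open disc then contains $v+[3,\sqrt R/2]\times[-1,1]$. So in any $\sqrt R/3$ consecutive squares of a row, at most five contain nuclei of this kind. These nuclei are again covered by $CR^{3/2}$ squares. By (G3), at most $R^{7/4}$ outer nuclei are adjacent to $Y$.
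\end{proof}

\subsection{From a pivotal disc to a pivotal element}\label{sec:switch}

Say that $(x,R)$ is \emph{compatible} with $A$ if the following two conditions hold.
\begin{itemize}
\item The disc $B(x,5R)$ misses one of $K_1,K_2$ and contains neither.
\item The set $\Omega\cap B(x,5R)$ is empty, the whole disc, or a half-disc.
\end{itemize}
Primes will refer to the configuration $\X'$.

\begin{lem}\label{lem:switch}
Let $(x,R)$ be good and compatible, let $D=B(x,R)$, and let $\X'$ be as in Lemma~\ref{lem:ring}. For either family of scores,
\[
\pi(D)\le e^{CR^{7/4}}\max_\xi I'_\xi,\qquad \rho(D)\le e^{CR^{7/4}}\max_\xi I'_\xi/f',
\]
where the maximum is over the elements located in $B(x,5R)$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ meets $B(x,5R)$. By Lemma~\ref{lem:ring}(i) and compatibility, $\partial Z\cap\Omega$ is connected. Moreover, if $K_i$ meets $Z$, then it meets $\partial Z\cap\Omega$.

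In each case we shall couple the states for $\X$ and $\X'$ under one law, still denoted by $\qP$. We shall define an event $A^-\subset A_D\cap A'$ such that
\begin{equation}\label{eq:switch}
\qP(A^D\setminus A^-)\le e^{CR^{7/4}}\max_\xi I'_\xi .
\end{equation}
This suffices. Indeed $\pi(D)\le\qP(A^D\setminus A^-)$, and
\[
\rho(D)=1-\frac{\qP((A^D)^c)}{\qP(A_D^c)}\le1-\frac{\qP((A^D)^c)}{\qP((A^-)^c)}\le\frac{\qP(A^D\setminus A^-)}{f'} .
\]

\emph{Case (V).} A street of $\X'$ outside $Z$ is either an old street, or a \emph{shortened} old street with an end on $\partial Z$. Old elements keep their states. Since $q$ is non-increasing, we can arrange that a shortened street is open whenever the old one was. All other states are independent. Let $A^-$ be the connection event that uses only the old, unshortened streets outside $Z$.

If all crossroads of the ring are closed, then $A'$ is equivalent to $A^-$, because one of the $K_i$ misses $B(x,5R)$. If all crossroads and streets of the ring are open, then $\cO'\supset(\cO\setminus Z)\cup\partial Z$, so $A^D$ implies $A'$.

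On $A^D\setminus A^-$, open the streets of the ring, and then open its crossroads one at a time. One of them is pivotal when its turn comes. The event $A^D\setminus A^-$ and the index of this crossroad do not depend on the actual states on the ring. By Lemma~\ref{lem:ring}(ii) and (iii), the required pattern of states has probability at least $c_0^{CR^{7/4}}$. Summing over the index gives \eqref{eq:switch}.

\emph{Case (D).} Call \emph{access streets} the Delaunay edges dual to the ring edges. Call \emph{ring streets} those joining two points of $Y$ whose cells meet on $\partial Z$. A street of $\X'$ between two outer nuclei is a street of $\X$. These streets and the outer nuclei keep their states, and all other states are independent. Let $\cO^-$ be the union of the new pieces of the usable streets between outer nuclei, and let $A^-$ be the corresponding connection event. If all access streets are closed, then $A'$ is equivalent to $A^-$.

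Suppose that $A^D\setminus A^-$ occurs, and take a path from $K_1$ to $K_2$ in $(\cO\cup Z)\cap\Omega$. The set $\cO\setminus Z$ differs from $\cO^-$ only by isolated cells inside $B(x,5R)$, so the path meets $Z$.

Open $Y$ and the ring streets. For small $\ee$, the curve $\Gamma=x+(1-\ee)(\partial Z-x)$ then lies in $\cO'$, and $\Gamma\cap\Omega$ is connected. If $K_i$ meets $Z$, then it meets $\Gamma$, by general position. Otherwise, follow the path from $K_i$ until it first hits $Z$. After a small perturbation, this happens in the interior of a ring edge, coming from the cell of an open outer nucleus. Opening the dual access street joins $K_i$ to $\Gamma$ inside $\Omega$.

Thus there are two access streets $e_1,e_2$, possibly equal and chosen from the old states, whose opening produces $A'$. Close all the others. Then either $e_1$ is pivotal with $e_2$ closed, or $e_2$ is pivotal with $e_1$ open.

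By Lemma~\ref{lem:ring} and (D), opening $Y$ and the ring streets has probability at least $e^{-CR^{7/4}}$. Opening $e_1$ has probability at least $e^{-CR}$. Closing the access streets has probability at least
\[
c_0^{CR^{7/4}}(R^{-6})^{4R^{1.7}}\ge e^{-CR^{7/4}}.
\]
Summing over the choices of $(e_1,e_2)$, we find an access street $e$ with $\Piv'_e\ge e^{-CR^{7/4}}\qP(A^D\setminus A^-)$. As $w(|e|)\ge e^{-CR}$, this is \eqref{eq:switch} for street scores. If $e$ is open and pivotal, its end $y\in Y$ is pivotal. Hence $\Piv'_y\ge q(|e|)\Piv'_e$, which gives \eqref{eq:switch} for crossroad scores.
\end{proof}

For fixed $t$, replacing $\X\cap H_t$ by an independent Poisson process preserves the law of $\X$. Since $|\mathcal T|\le2R^3$, Lemmas~\ref{lem:ring} and~\ref{lem:switch} give, for compatible $(x,R)$,
\begin{equation}\label{eq:cost}
\begin{aligned}
\bE[\pi(D)\ind_{\rm good}]&\le e^{CR^{7/4}}\,\bE\sum_{\xi\in B(x,5R)}I_\xi,\\
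\bE[\rho(D)^2\ind_{\rm good}]&\le e^{CR^{7/4}}\,\bE\sum_{\xi\in B(x,5R)}(I_\xi/f)^2.
\end{aligned}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:disc}}\label{sec:scales}

Fix a large constant $R_*$. For $z\in\bZ^2$ let $d=\dist(z,\partial\Omega)$, with $d=\infty$ if $\Omega=\bR^2$. Let $R_0<R_1<\cdots$ be the numbers $1000^iR_*$, $i\ge0$, that are at most $\sigma(z)$ and do not lie in $[d/5,40d)$. The last condition removes at most one number, so $R_j\le10^6R_{j-1}$.

Put $x_j=z$ if $R_j<d/5$. Otherwise let $x_j$ be a point of $\partial\Omega$ nearest to $z$. Then
\[
Q_z\subset B(x_j,R_j/20),\qquad B(x_j,5R_j)\subset B(z,6R_j)\subset B(x_{j+1},R_{j+1}/20).
\]
Each $(x_j,R_j)$ is compatible. Indeed, by the choice of $\sigma$, the disc $B(z,6R_j)$ contains neither $K_i$ and no corner of $\Omega$. If it meets $K_1$, it lies in $\Lambda_{2k}$ and so misses $K_2$.

Let $J$ be the first $j$ for which $(x_j,R_j)$ is screened and good. Let $\mathcal F_z$ be the event that there is none, and put $D_z=B(x_J,R_J)$. If $\sigma(z)$ is large, the last radius is at least $10^{-6}\sigma(z)$, so \eqref{eq:bad} gives the bound on $\bP(\mathcal F_z)$. The assertions about changes in $Q_z$ follow from screening.

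Write $D_j=B(x_j,R_j)$. The variable $N_z^2\ind_{J\ge j}\ind_{(x_j,R_j)\text{ screened}}$ depends only on the nuclei of $\X$ and $\tilde\X$ in $B(x_j,R_j/2)$. By (G1), the variable $\pi(D_j)\ind_{(x_j,R_j)\text{ good}}$ depends only on the nuclei outside this disc. The two are independent, so by the Cauchy--Schwarz inequality and \eqref{eq:cost},
\[
\bE[N_z^2\pi_z\ind_{J=j}]\le C\,\bP(J\ge j)^{1/2}\,e^{CR_j^{7/4}}\,\bE\sum_{\xi\in B(z,6R_j)}I_\xi .
\]
For $j\ge1$, \eqref{eq:bad} gives $\bP(J\ge j)\le\exp(-cR_{j-1}^{7/4}\log R_{j-1})$. If $R_*$ is large, the logarithm wins:
\begin{equation}\label{eq:gain}
\bE[N_z^2\pi_z\ind_{J=j}]\le e^{-R_j}\,\bE\sum_{\xi\in B(z,6R_j)}I_\xi\qquad(j\ge1).
\end{equation}
For $j=0$ the same bound holds with a constant factor, since $R_0\le1000R_*$. An element lies in $B(z,6R)$ for at most $CR^2$ values of $z$. Summing over $z$ and $j$ proves the first inequality of \eqref{eq:key}. The second is proved in the same way from the second line of \eqref{eq:cost}. \qed

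\subsection{Proof of Proposition~\ref{prop:long}}

We modify the construction at the first scale only, where any constant cost is acceptable. Take $R_*=R$. Since $\Omega=\bR^2$, all the centres equal $z$. We translate $z$ to the origin, so that the boundaries of $K_1$ and $K_2$ still lie on the lines of the integer grid.

\medskip\noindent
\textbf{A ring with long spokes.} Let $(0,R)$ be good and put $t=2R$. Form $\X'$ by replacing the nuclei in $B(0,t)$ with the origin and the set $Y$ of vertices of a regular $m$-gon inscribed in $C_t$. Almost surely $\dist(C_t,\X)>0$. For large $m$, the proofs of Lemma~\ref{lem:ring}(i) and of \eqref{eq:length} therefore apply with $\Delta=2\pi t/m$. In particular, the lengths of the ring edges tend to $0$ as $m\to\infty$.

A crossroad of the ring is either a \emph{gate}, where a shortened street ends, or a \emph{foot}, where a street between two cells of $Y$ ends. The latter street is a \emph{spoke}. It runs radially to the boundary of the central cell, at distance about $R$ from the origin, so its length lies in $(R/2,5R)$.

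As $m\to\infty$, each gate approaches the centre of a circle that passes through two outer nuclei and is tangent to $C_t$. Almost surely, the finitely many relevant centres are distinct and lie off the grid lines. Two gates of the same pair of nuclei stay apart. Indeed, the interval between them contains the centres of all discs through the pair that avoid $B(0,t)$. For large $m$ we thus have:
\begin{itemize}
\item[$(*)$] each gate is at least ten steps along the ring from every other gate, and from every ring edge that meets a grid line.
\end{itemize}
These properties persist under small perturbations of the $m+1$ new nuclei, and they depend only on $\X\cap\mathcal A$.

Call a good configuration \emph{very good} if they hold for some $m\le m_0$ and all perturbations of size at most $1/m_0$. Choose $m_0$ so that a configuration is good but not very good with probability at most $e^{-R^2}$. In the very good case, resampling $\X$ in $B(0,t)$ produces such an $\X'$ with probability bounded below, and the ring has a bounded number of edges.

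\medskip\noindent
\textbf{A pivotal spoke.} Let $D=B(0,R)$, and suppose that $A^D\setminus A_D$ occurs for $\X$. Old elements keep their states. Open a shortened street and its gates if the old street was usable, and close the other gates. Then $\cO'\setminus Z=\cO\setminus Z$. Open the boundary of the central cell. For $i=1,2$, select a foot $u_i$ as follows.
\begin{itemize}
\item If $K_i$ misses $Z$, it is joined outside $Z$ to an open gate. Open a ring edge from this gate to a neighbouring foot $u_i$, and open $u_i$.
\item If $K_i$ meets $Z$, the other set misses $Z$ and is joined to a gate. That gate is not in $K_i$, because $A_D$ fails. So some ring edge meets $\partial K_i$, and by $(*)$ both its ends are feet. Open this edge and its ends, and let $u_i$ be one of them.
\end{itemize}
Close all the other feet.

By symmetry, assume that $K_2$ misses $Z$, and open the spoke at $u_1$. If the spoke at $u_2$ is open, then $A'$ occurs. Suppose it is closed. By $(*)$ and the failure of $A_D$, the points joined to $K_2$ in $\cO'$ are already joined to it in $\cO\setminus D$, except for the ring edge ending at $u_2$. This edge misses $K_1$ by $(*)$, so $A'$ fails. Hence the spoke at $u_2$ is pivotal.

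We have prescribed a bounded number of new states, each of probability at least $\min(c_0,q(5R))$. Therefore
\begin{equation}\label{eq:spoke}
\bE[\pi(D)\ind_{\text{very good}}]\le C'\,\bE\sum_{e\subset B(z,5R),\ R/2\le|e|\le5R}\Piv_e .
\end{equation}

\medskip\noindent
\textbf{Absorbing the larger scales.} Repeat Section~\ref{sec:scales} with crossroad scores, requiring the first scale to be very good. The bound \eqref{eq:bad} still holds, and so does \eqref{eq:gain}.

Let $S=\bE\sum_v\Piv_v$, which is finite. If a crossroad of $Q_z$ is pivotal and $\mathcal F_z$ fails, then $A^{D_z}\setminus A_{D_z}$ occurs. Thus
\[
S\le\sum_z\bE[N_z\pi_z]+\sum_z\bE[N_z\ind_{\mathcal F_z}].
\]
The second sum is at most $C'e^{-ck}$. By \eqref{eq:gain}, the scales $j\ge1$ contribute at most $C\sum_{j\ge1}R_j^2e^{-R_j}S$ to the first sum. This is at most $S/2$ if $R$ is large. The scale $j=0$ is bounded by independence and \eqref{eq:spoke}. Subtracting $S/2$ completes the proof. \qed

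\section{Uniqueness of the infinite cluster}\label{sec:uniq}

For Model D with $\kappa=2$, the next result is \cite[Theorem 2]{CCH}. The ring road lets us run the argument of Burton and Keane \cite{BK} in general.

\begin{prop}\label{prop:uniq}
Under (D) or (V), there is almost surely at most one infinite cluster.
\end{prop}

\begin{proof}
By ergodicity, the number $K$ of infinite clusters is almost surely constant. Suppose $K\ge2$. Choose a large integer $R$ such that, with positive probability, $(0,R)$ is good and $D=B(0,R)$ meets all the unbounded components of $\cO$ (if $K<\infty$) or at least three of them (if $K=\infty$).

Fix a value of $t$ that Lemma~\ref{lem:ring} provides with positive probability on this event. Resample $H_t$, and couple the states as in Section~\ref{sec:switch}. The new configuration has the law of the model. With positive probability the ring is built and is entirely open; under (D), this includes $Y$ and all access streets. Every old path that reaches $D$ from outside $B(0,5R)$ is then attached to the ring.

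If $K<\infty$, every new infinite cluster contains an old infinite path outside $B(0,5R)$, so it is attached to the ring. There is then exactly one infinite cluster, a contradiction.

If $K=\infty$, remove the crossroads of the ring. The usable streets left outside were usable before, so the cluster of the ring splits into at least three infinite parts. Thus, with positive probability, $B(0,5R)$ contains a connected set of usable streets whose removal, with their ends, leaves three infinite parts.

Among the disjoint translates of this disc by $11R\,\bZ^2$ that lie in $\Lambda_n$, the expected number with this property is of order $n^2$. Contract each of the corresponding sets to a vertex. By the counting lemma of \cite{BK}, the number of these trifurcations is at most the number of streets meeting $\partial\Lambda_n$. The latter has expectation $O(n)$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

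\textbf{Other connection rules.} Propositions~\ref{prop:sharp} and~\ref{prop:open} see the connection rule only through $q$. They therefore apply to any law of the ranges for which (D) or (V) holds. With $q$ constant, they cover Bernoulli bond percolation on the Poisson--Delaunay triangulation and Bernoulli site percolation on the vertices of the Poisson--Voronoi tessellation. Both models have exponential decay below their threshold and no infinite cluster at it.

\medskip\noindent
\textbf{What is not proved for Model V.} The line $p=1$ is not covered. Short streets are then always usable, so the ring cannot be closed. In particular, we do not decide whether $\lambda_c(1,r)>0$ for all $r<r^*$. We also do not prove that $p_c$ is strictly decreasing. This would require a version of Proposition~\ref{prop:long} that uses no street much longer than $r$.

\medskip\noindent
\textbf{Higher dimensions.} Planarity is used in Lemma~\ref{lem:ring} and in Section~\ref{sec:open}. The corresponding questions in dimension three and higher remain open.

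\end{document}
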